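\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Der}{Der}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
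\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title[Lagrangian fibrations in positive characteristic]{Lagrangian fibrations on irreducible symplectic varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hyperk\"ahler SYZ conjecture, recently proved over $\CC$, says that a nef divisor of square zero on an irreducible symplectic variety defines a Lagrangian fibration. We prove its analogue in characteristic $p$, with no restriction on the deformation type. If the variety lifts projectively to characteristic $0$ together with the divisor, then the divisor is semiample, whatever $p$ is. Such a lifting exists under standard cohomological hypotheses. Under one more hypothesis of this kind, and for $p>2n+1$ in dimension $2n$, every fibration is a flat Lagrangian fibration over $\PP^n$ whose general fiber is an abelian variety. The proofs use no vanishing theorem in characteristic $p$.
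\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A primitive nef divisor of square zero on a K3 surface moves in a pencil of curves of arithmetic genus one. This is true over every algebraically closed field, and much of the theory of K3 surfaces in characteristic $p$ rests on it.

In higher dimension, the corresponding statement has been studied mainly over $\CC$. Markushevich \cite{Mark} and Sawon \cite{S} constructed Lagrangian fibrations from divisors of square zero on Hilbert schemes of generic K3 surfaces. The general expectation, as formulated in \cite{Mark}, has two parts: such a divisor always produces a fibration on some birational model, and the base is a projective space. For deformations of Hilbert schemes this was established by Bayer--Macr\`\i\ \cite{BM}, Markman \cite{Mar} and Matsushita \cite{Mat-3}. Both parts have now been proved for all complex irreducible symplectic varieties, the first in \cite{EM} and \cite{OAI-1}, the second in \cite{OAI-2}.

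In characteristic $p$, as far as we know, the published results concern K3 surfaces and varieties which can be identified with moduli spaces on surfaces; see \cite{FL}, \cite{FHL} and \cite{Ya} for the general theory. Spreading out does not answer the question even for large $p$, because the reduction of a variety acquires new divisor classes. Lifting does not answer it either, because a nef specialization of a semiample divisor need not be semiample. Over $\CC$, semiampleness is propagated in families of symplectic varieties by means of vanishing theorems or analytic methods \cite{Mat-3}, \cite{SV}, and these are unavailable here.

In this article we treat all deformation types at once. Let $X$ be a smooth projective variety of dimension $2n$ in characteristic $p$, and $L$ a nef, numerically nontrivial line bundle with $L^{2n}=0$. Suppose that $(X,L)$ is the reduction of an irreducible symplectic variety with a line bundle. We prove that {\em $L$ is semiample, for every $p$}, and that all the fibers of the associated morphism have dimension $n$. The base is $\PP^n$ as soon as the class of a fiber is not divisible by $p$. If moreover $p>2n+1$, the general fiber is an abelian variety (Theorem \ref{main}). For $n=1$ the last bound is exactly the one which excludes quasi-elliptic fibrations.

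We then replace the assumptions on the lifting and on the fiber class by conditions on the cohomology of $X$ alone (Theorem \ref{intrinsic}). These conditions hold for almost all reductions of any irreducible symplectic variety with $b_2\geq5$ over a number field. Thus the theorems of Matsushita and Hwang, the SYZ conjecture and the conjecture on the base hold for {\em all} nef divisors of square zero on these reductions (Corollary \ref{all}).

The argument runs as follows. The relation $\gamma^{n+1}=0$ for isotropic classes survives reduction modulo $p$, and it forbids $L$ to be numerically trivial on a subvariety of dimension $>n$. Consequently the limits of Lagrangian fibers through a given point of $X$ sweep out only an $n$-dimensional set. The fibers which meet a general linear section of codimension $n+1$ then form a divisor missing that point, and this proves semiampleness. To identify the base, we show that the cone over it has rationally acyclic Milnor fibers. By Smith theory, the Cartier index of the hyperplane class is a power of $p$. If the fiber class is not divisible by $p$, it follows that the lines of $\PP^n$ cannot break under specialization, and the base remains a projective space.

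We do not obtain the birational form of the conjecture, in which $L$ is not assumed to be nef. It would require flops in characteristic $p$. Nor do we give a new proof over $\CC$: the recent preprints quoted in Theorem \ref{char0} are an input.

Section 1 recalls the results in characteristic $0$ and fixes the terminology. Semiampleness is proved in Section 2. In Section 3 we study the base and the general fiber. Section 4 contains the lifting argument and the main theorems.

\section{Preliminaries}\label{prelim}

In characteristic $0$, an {\em irreducible symplectic variety} is a smooth projective simply connected variety whose space of regular $2$-forms is spanned by a nondegenerate form. The next two theorems are stated over $\CC$. They hold over any algebraically closed field of characteristic $0$, with $\ell$-adic cohomology, by descent to a finitely generated subfield.

\begin{theorem}[\cite{Beau}, \cite{Fuj}, \cite{V}, \cite{Bo}]\label{bbf}
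Let $V$ be an irreducible symplectic variety of dimension $2n$ with Bogomolov--Beauville form $q$. Then $\gamma^{2n}=c\,q(\gamma)^n$ on $H^2(V,\CC)$ for a constant $c>0$. The form $q$ is positive on ample classes and has signature $(1,\rho-1)$ on $\Pic V$. If $q(\gamma)=0$, then $\gamma^{n+1}=0$ in $H^{2n+2}(V,\CC)$.
\end{theorem}

\begin{theorem}\label{char0}
Let $L$ be a primitive nef line bundle on $V$ with $q(L)=0$. Then $L=f^*\cO(1)$ for a flat morphism $f:V\to\PP^n$ with connected fibers. The smooth fibers of $f$ are Lagrangian abelian varieties.
\end{theorem}

\begin{proof}
Semiampleness is \cite[Theorem 1.1]{EM} and \cite{OAI-1}. The description of the fibers and their equidimensionality are due to Matsushita \cite{Mat-1}, \cite{Mat-2}. The base is $\PP^n$ by \cite{OAI-2}, which extends Hwang's theorem \cite{Hw} for smooth bases; see also \cite{Liu}, \cite{Kim}. Flatness follows. The class $f^*\cO(1)$ is primitive by \cite{KV-1}, together with the absence of multiple fibers in codimension one \cite{KV-2}, \cite{KOS}.
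\end{proof}

From now on, $k$ is an algebraically closed field of characteristic $p>0$, $W$ is its ring of Witt vectors, and $\ell$ denotes a prime different from $p$. The letter $R$ stands for a complete discrete valuation ring with residue field $k$, uniformizer $\pi$ and fraction field $K$ of characteristic $0$. If $\cX$ is smooth and projective over $R$ with connected special fiber $X$, then $\Pic\cX\to\Pic X_K$ is bijective, and there is a specialization map $\CH^*(X_K)\to\CH^*(X)$ \cite[20.3]{Ful}. A projective scheme with a line bundle $L$ is called {\em $L$-trivial} if $L$ has degree $0$ on all of its curves.

Let $X$ be a smooth projective variety of dimension $2n$ over $k$. A line bundle $L$ on $X$ is {\em isotropic} if $L^{2n}=0$ and $L$ is not numerically trivial. A {\em model} of $(X,L)$ is a smooth projective scheme $\cX$ over some $R$ with a line bundle $\cL$, such that the special fiber is $(X,L)$ and $X_{\bar K}$ is irreducible symplectic. The model is {\em primitive} if $\cL$ is primitive in $\Pic X_{\bar K}$. When $L$ is isotropic, after a finite extension of $R$ we can write $\cL=\cL_0^m$ with $m\geq1$ and $(\cX,\cL_0)$ primitive.

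Suppose that $L$ is nef and isotropic and that the model is primitive. Since ampleness is open, $\cL$ is nef on $X_{\bar K}$. By Theorems \ref{bbf} and \ref{char0}, its sections define a Lagrangian fibration
\begin{equation}\label{fK}
f_K:X_K\longrightarrow\PP^n_K .
\end{equation}

For the statements which do not mention a model, we use the following notion. A smooth projective variety $X$ over $k$ is a {\em standard symplectic variety} if:

\smallskip
(S1) $X$ is simply connected, $H^0(\Omega^2_X)=k\sigma$ with $\sigma$ nondegenerate, and $H^2(\cO_X)$ is one-dimensional, with generator $\tau$;

(S2) the crystalline cohomology of $X$ is torsion free, and the Hodge--de Rham spectral sequence degenerates at $E_1$;

(S3) the contraction pairing $H^1(T_X)\times H^1(\Omega^1_X)\to H^2(\cO_X)$ is perfect.
\smallskip

All K3 surfaces are standard \cite{De-1}. For any standard $X$, the Pfaffian of $\sigma$ trivializes the canonical bundle. Moreover $b_1=0$, so (S2) gives
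$$
H^1(\cO_X)=H^0(\Omega^1_X)=H^0(T_X)=0,\qquad h^1(T_X)=b_2-2 .
$$
The group $\Pic X$ is free of finite rank: it has no torsion prime to $p$ by simple connectedness, and its $p$-torsion embeds into $H^0(\Omega^1_X)$.

\begin{theorem}[Brantner--Taelman, \cite{BT}]\label{btt}
Let $X$ be a smooth proper variety over $k$ with trivial canonical bundle which satisfies {\em (S2)}. Then its formal deformations over Artinian $W$-algebras are unobstructed.
\end{theorem}

\section{Specialization of a fibration}\label{special}

Apart from the existence of \eqref{fK}, the only property of symplectic varieties needed for semiampleness is the following one.

\begin{lemma}\label{small}
Let $L$ be isotropic, and assume that $(X,L)$ has a model. Then every $L$-trivial subvariety of $X$ has dimension at most $n$.
\end{lemma}

\begin{proof}
Let $H$ be a relatively ample class on $\cX$. On $X_{\bar K}$ we have $q(L)=0$, and $q(H,L)\neq0$ in view of the signature of $q$. Put
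$$
\gamma=H-\frac{q(H)}{2q(H,L)}\,L .
$$
Then $q(\gamma)=0$, so $\gamma^{n+1}=0$ in the $\ell$-adic cohomology of $X_{\bar K}$. By smooth and proper base change, the same relation holds on $X$. If $Z\subset X$ were $L$-trivial of dimension $d>n$, we would get
$$
0=\gamma^{n+1}\cdot H^{d-n-1}\cdot Z=H^d\cdot Z>0 . \qedhere
$$
\end{proof}

The next lemma is a variant of a step in the construction of the nef reduction map in \cite{BCE}.

\begin{lemma}\label{chain}
Let $Y\to S$ be a morphism of projective $k$-schemes with geometrically connected fibers and with a section $s$. Let $L$ be nef on $Y$. If $s(S)$ and all the closed fibers are $L$-trivial, then $Y$ is $L$-trivial.
\end{lemma}

\begin{proof}
Let $\Gamma\subset Y$ be an integral curve not contained in a fiber. After base change to its normalization, we may assume that $S$ is a smooth curve and $\Gamma$ is a section. The two points of the geometric generic fiber given by $s$ and $\Gamma$ are joined by a chain of integral curves. Hence, after a further finite base change, there are sections $s_0=s,s_1,\ldots,s_r=\Gamma$ and integral surfaces $\Sigma_i\subset Y$ containing $s_{i-1}$ and $s_i$.

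Let $F$ be the class of a fiber on a desingularization of $\Sigma_i$. We have $F^2=L\cdot F=0$ and $L^2\geq0$. By the Hodge index theorem, $L$ is numerically equivalent to $c_iF$ for some $c_i$. If $L\cdot s_{i-1}=0$, then $c_i=0$, and so $L\cdot s_i=0$. By induction, $L\cdot\Gamma=0$.
\end{proof}

\begin{proposition}\label{semiample}
Let $\cX$ be smooth and projective over $R$ with connected special fiber $X$. Let $f_K:X_K\to\PP^r_K$, $r\geq1$, be a flat morphism with geometrically connected fibers of dimension $e\geq1$, and let $\cL$ be the extension of $f_K^*\cO(1)$ to $\cX$. Assume that $L=\cL|_X$ is nef and that $X$ has no $L$-trivial subvariety of dimension $>e$. Then some positive power of $\cL$ is globally generated.
\end{proposition}

\begin{proof}
Embed $\cX$ in a projective space over $R$, with hyperplane class $H$. The fibers of $f_K$ define an injective morphism from $\PP^r_K$ to the Hilbert scheme of $\cX/R$. Let $\cS$ be the normalization of the closure of its image, and let $\cU\subset\cX\times_R\cS$ be the universal family. Then $\cS$ is projective over $R$, $\cS_K=\PP^r_K$, and $\cU_K$ is the graph of $f_K$.

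The scheme $\cU$ is flat over the normal scheme $\cS$, and its generic fiber is geometrically integral. So all the fibers $\cU_s$ are geometrically connected and of pure dimension $e$. For $s\in\cS(k)$ we have $L\cdot H^{e-1}\cdot\cU_s=0$ by flatness. As $L$ is nef, the same equality holds for each component of $\cU_s$. Any curve in such a component is contained in a one-dimensional intersection of that component with $e-1$ hypersurfaces. Hence $\cU_s$ is $L$-trivial.

Fix a closed point $x\in X$, and consider the closed sets
$$
S_x=\{s\in\cS_k\mid x\in\cU_s\},\qquad T_x=\bigcup_{s\in S_x}\cU_s\subset X .
$$
Over $S_x$, with its reduced structure, the family $\cU$ has the section $s\mapsto(x,s)$, on which $L$ is trivial. By Lemma \ref{chain}, $\cU|_{S_x}$ is $L$-trivial, and so is its image $T_x$. Therefore $\dim T_x\leq e$.

Choose $e+1$ hyperplanes over $k$ whose intersection with $X$ has dimension $r-1$ and misses $T_x$. Lift them to $R$, and let $\cZ\subset\cX$ be the subscheme they cut out. Then $D=f_{K*}[\cZ_K]$ is an effective divisor on $\PP^r_K$ of degree $m=H^{e+1}\cdot L^{r-1}>0$. The closure $\cD$ of $f_K^*D$ in $\cX$ is the divisor of a section of $\cL^m$.

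The union of all the fibers $\cU_s$, $s\in\cS$, which meet $\cZ$ is closed in $\cX$ by properness. It contains $f_K^{-1}(D)$, hence it contains $\cD$. It does not contain $x$, because $T_x\cap\cZ=\varnothing$. Thus $x\notin\cD$. All the closed points of $\cX$ lie in $X$, and the assertion follows by quasi-compactness.
\end{proof}

\section{The base and the general fiber}\label{base}

In this section $(\cX,\cL)$ is a primitive model of $(X,L)$, and $L$ is nef and isotropic. By Lemma \ref{small} and Proposition \ref{semiample}, applied to \eqref{fK}, the bundle $\cL$ is semiample. Hence
$$
A=\bigoplus_{m\geq0}A_m,\qquad A_m=H^0(\cX,\cL^m),
$$
is a finitely generated normal $R$-algebra. The ring $A\otimes K$ is a polynomial ring in $n+1$ variables of degree $1$. The ring $A/\pi A$ is a domain, since it embeds into the section ring of $L$. Put $\cB=\Proj A$ and $B=\cB_k$. Then $B$ is integral, and $f_K$ extends to a surjective morphism with geometrically connected fibers
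$$
f:\cX\longrightarrow\cB .
$$
The closed fibers of $f$ are $L$-trivial. By Lemma \ref{small} and semicontinuity, all the fibers have pure dimension $n$. A finite extension of $R$ does not change the special fiber $X\to B$.

To study the singularities of $\cB$, we pass to the punctured cone $\cY=\Spec A\setminus V(A_{>0})$. For $y\in\cY(k)$, let $Y$ be the henselization of $\cY$ at $y$. We call $Y_{\bar K}$ the {\em Milnor fiber} at $y$. Its cohomology groups with coefficients in $\ZZ/\ell^j$ are the stalks of the sheaves of nearby cycles, so they are finite \cite[Th.~finitude]{De-2}.

\begin{lemma}\label{milnor}
For every $y\in\cY(k)$ we have $\chi(Y_{\bar K},\FF_\ell)=1$.
\end{lemma}

\begin{proof}
Let $\cX^\times=\Spec_{\cX}\bigoplus_{m\in\ZZ}\cL^m$. It is smooth over $R$ of relative dimension $2n+1$, and it maps onto $\cY$ with fibers of dimension $n$. Take a closed point $z$ over $y$. A general choice of $n$ local coordinates vanishing at $z$ cuts out a subscheme which is smooth over $R$ and quasi-finite over $\cY$ at $z$. Let $Z$ be its henselization at $z$.

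The morphism $Z\to Y$ is finite. Both schemes are normal and local of dimension $n+2$, so it is surjective. The schemes $Z_K$ and $Y_K$ are regular, so $Z_K\to Y_K$ is flat, of some degree $\delta>0$. By the local acyclicity of smooth morphisms, $Z_{\bar K}$ has the cohomology of a point. Hence $Y_{\bar K}$ is connected, and the trace map shows that $\delta$ annihilates $H^i(Y_{\bar K},\ZZ/\ell^j)$ for all $i>0$ and all $j$. The perfect complex $R\Gamma(Y_{\bar K},\ZZ_\ell)$ thus has Euler characteristic $1$, and so does its reduction modulo $\ell$.
\end{proof}

\begin{proposition}\label{index}
There are $a\geq0$ and an ample line bundle $\cM=\cO_\cB(p^a)$ on $\cB$ such that $f^*\cM=\cL^{p^a}$.
\end{proposition}

\begin{proof}
We use the classical argument of Smith theory. Suppose that the group $G=\mu_\ell(R)\simeq\ZZ/\ell$, acting through the grading, fixes a point $y\in\cY(k)$. Then $G$ acts on $Y$. It acts freely on $Y_{\bar K}$, since $\cY_K=\mathbb A^{n+1}_K\setminus\{0\}$. So $R\Gamma(Y_{\bar K},\FF_\ell)$ is the cohomology of a locally free sheaf of $\FF_\ell[G]$-modules on $Y_{\bar K}/G$. This scheme has finite cohomological dimension, so the complex has finite Tor-dimension over $\FF_\ell[G]$. Its cohomology being finite, it is perfect. Since $\FF_\ell[G]$ is a local ring of dimension $\ell$ over $\FF_\ell$, the number $\chi(Y_{\bar K},\FF_\ell)$ is divisible by $\ell$. This contradicts Lemma \ref{milnor}.

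For $y\in\cY(k)$, the degrees $m>0$ such that $A_m$ does not vanish at $y$ form a semigroup. By the above, its greatest common divisor has no prime factor other than $p$. So for some $a$ and $m$ there are $s\in A_m$ and $s'\in A_{m+p^a}$, both nonzero at $y$. The fraction $s'/s$ generates $\cO_\cB(p^a)$ near the image of $y$, and it generates $\cL^{p^a}$ over that neighborhood. By quasi-compactness, one value of $a$ serves for all points.
\end{proof}

We say that $L^n$ is {\em $p$-primitive} if its image in $\CH^n(X)/\mathrm{torsion}$ is not divisible by $p$. This is so, for example, if $L^n\cdot\gamma$ is prime to $p$ for some $n$-cycle $\gamma$. Another criterion is given in Lemma \ref{pprim}.

\begin{lemma}\label{lines}
Assume that $L^n$ is $p$-primitive. Then any two closed points of $B$ lie on an integral curve $C\subset B$ with $\cM\cdot C\leq p^a$.
\end{lemma}

\begin{proof}
After a finite extension of $R$, the two points are specializations of $K$-points of $\PP^n_K$. Let $\Lambda$ be a line through these $K$-points, $\cC$ its closure in $\cB$, and $\sum m_iC_i$ the cycle of the special fiber of $\cC$. Put $\alpha_i=m_i(\cM\cdot C_i)/p^a$. Then
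\begin{equation}\label{alphas}
\alpha_i\in\ZZ[1/p],\qquad \alpha_i>0,\qquad \sum\alpha_i=1 .
\end{equation}
It suffices to show that the $\alpha_i$ are integers, for then there is only one of them.

Consider the specialization of the $(n+1)$-cycle $f_K^*\Lambda$. As the fibers of $f$ have dimension $n$, each of its components dominates one of the curves $C_i$. Write this cycle as $\sum Z_i$, where $Z_i$ is the part lying over $C_i$.

Choose $r>0$ and a divisor $\cD\in|\cM^r|$ which contains none of the $C_i$ and none of their intersection points. The closed set $\cD\cap\cC$ is finite over the henselian ring $R$. It is therefore a disjoint union of closed sets $\mathcal P_i$, where the closed points of $\mathcal P_i$ lie on $C_i$. Accordingly $\cD_K\cdot\Lambda=\sum P_i$, with $P_i$ a zero-cycle supported on $\mathcal P_{i,K}$.

Specialization commutes with intersection with a Cartier divisor, compatibly with supports \cite[2.4 and 20.3]{Ful}. Applied on $\cC$, this gives $\deg P_i=rp^a\alpha_i$. Applied on the closure of $f_K^*\Lambda$, along the disjoint closed sets $f^{-1}(\mathcal P_i)$, it shows that $f^*\cD\cdot Z_i$ is the specialization of $f_K^*P_i$. The latter cycle is rationally equivalent to $(\deg P_i)\,c_1(\cL_K)^n$. Dividing by $rp^a$, we obtain
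$$
L\cdot Z_i=\alpha_i\,L^n\qquad\text{in }\CH^n(X)\otimes\QQ .
$$
The left hand side is an integral class and $L^n$ is $p$-primitive. So the denominator of $\alpha_i$ is prime to $p$, and $\alpha_i\in\ZZ$ by \eqref{alphas}.
\end{proof}

\begin{proposition}\label{Pn}
Assume that $L^n$ is $p$-primitive. Then $\cB=\PP^n_R$, $\cL=f^*\cO(1)$, and $f$ is flat. The generic fiber of $X\to\PP^n_k$ is geometrically integral, and $h^0(X,L)=n+1$.
\end{proposition}

\begin{proof}
Put $\bar A=A/\pi A$. Choose $0\neq t\in\bar A_1$ and a smooth closed point $b\in B$ at which $t$ does not vanish. Let $s\in\bar A_1$ be such that $s/t\in\mathfrak m_b^2$. Then $s^{p^a}$ is a section of $\cM|_B$ vanishing to order at least $2p^a$ at $b$. It vanishes on each integral curve through $b$ of $\cM$-degree at most $p^a$. These curves cover $B$ by Lemma \ref{lines}, so $s=0$.

Thus $s\mapsto s/t$ is an injection of $\bar A_1$ into $\cO_{B,b}/\mathfrak m_b^2$. Both spaces have dimension $n+1$. Hence $\bar A_1$ has a basis $t,s_1,\ldots,s_n$ such that the $s_i/t$ are local parameters at $b$. In particular, the elements of this basis are algebraically independent. So $\Sym^mA_1\to A_m$ is injective modulo $\pi$. It is a map between free $R$-modules of the same rank, hence an isomorphism. Therefore $\cB=\PP^n_R$, and $A_1$ generates $\cL$ because $A_m$ generates $\cL^m$ for some $m>0$. The morphism $f$ is equidimensional between regular schemes, so it is flat.

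The generic fiber of $X\to\PP^n_k$ is regular and geometrically connected. Hence it is geometrically irreducible, and its geometric multiplicity is a power of $p$. The cycle of a general closed fiber is divisible by this multiplicity and represents $L^n$. So the multiplicity is $1$. The fibers are Cohen--Macaulay, hence the generic one is geometrically integral. It follows that $f_*\cO_X=\cO_{\PP^n_k}$, which gives $h^0(X,L)=n+1$.
\end{proof}

\begin{proposition}\label{abelian}
Assume that $L^n$ is $p$-primitive and $p>2n+1$. Then the general fiber of $X\to\PP^n_k$ is an abelian variety. Every $2$-form on $X$ which lifts to $\cX$ vanishes on it.
\end{proposition}

\begin{proof}
Let $O$ be the strict henselization of $\PP^n_R$ at the generic point of its special fiber. It is a discrete valuation ring with uniformizer $\pi$; denote its fraction field by $E$. The scheme $\cX_O=\cX\times_{\PP^n_R}\Spec O$ is regular. Its special fiber $F$ is geometrically integral, so it has a smooth rational point, which lifts to a section. Thus the generic fiber $J$ of $\cX_O$ is an abelian variety over $E$.

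Let $K^t$ be obtained from $K$ by adjoining the roots of $\pi$ of order prime to $p$. Then $E^t=O\otimes_RK^t$ is the maximal tame extension of $E$. The absolute Galois groups of $K^t$ and $E^t$ are pro-$p$ groups. Choose $\ell$ to be a primitive root modulo $p$. Since $p-1>2n$, the order of $GL_{2n}(\ZZ/\ell^j)$ is prime to $p$. Hence $\Gal(\bar E/E^t)$ acts trivially on $H^1(J_{\bar E},\ZZ/\ell^j)$, and
$$
H^1(J_{\bar E},\ZZ/\ell^j)=H^1(J_{E^t},\ZZ/\ell^j).
$$

Now $J_{E^t}=\cX_O\otimes_RK^t$, and the strict local rings of $\cX_O$ are strict local rings of the smooth $R$-scheme $\cX$. By local acyclicity, the derived direct image of $\ZZ/\ell^j$ under $J_{E^t}\to\cX_O$ restricts to the constant sheaf $\ZZ/\ell^j$ on $F$. Proper base change over $O$ gives
$$
H^1(J_{E^t},\ZZ/\ell^j)=H^1(F,\ZZ/\ell^j),
$$
with trivial action of $\Gal(E^t/E)$. By the criterion of N\'eron--Ogg--Shafarevich \cite[7.4, Theorem 5]{BLR}, $J$ extends to an abelian scheme $\cA$ over $O$.

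Since $\cX_O$ is regular and the geometric fibers of $\cA$ contain no rational curves, the identity of $J$ extends to a morphism $\cX_O\to\cA$ \cite[Proposition 6.2]{GLL}. It is proper and birational. It contracts no divisor, because $F$ is irreducible and maps onto the special fiber of $\cA$. As $\cA$ is regular, the morphism is an isomorphism \cite[21.12.12]{EGA}. So $F$ is an abelian variety, and the same is true of the general closed fiber of $X\to\PP^n_k$.

Finally, on the smooth locus of $f$, a $2$-form on $\cX/R$ defines a section of the locally free sheaf $\Omega^2_{\cX/\PP^n_R}$. This section is zero over $K$ by Theorem \ref{char0}, hence it is zero.
\end{proof}

\section{Lifting and the main theorem}\label{lifting}

It remains to construct models. We adapt the arguments of Deligne \cite{De-1} and Ogus \cite{Og} for K3 surfaces; compare \cite[Appendix A]{LO}. The Hodge filtration on $H^2_{\dR}$ is denoted by $F^\bullet$.

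\begin{lemma}\label{c1}
Let $Y$ be a smooth projective variety over an algebraically closed field of characteristic $p$. Assume that $H^0(\Omega^1_Y)=0$ and that the Hodge--de Rham spectral sequence degenerates. Then:

(i) the map $c_1:\Pic Y/p\Pic Y\to F^1$ is injective;

(ii) if $c_1(N_2)=\alpha\,c_1(N_1)$ and $c_1(N_1)\notin F^2$, then $\alpha\in\FF_p$.
\end{lemma}

\begin{proof}
Let $Z^1$ be the sheaf of closed $1$-forms and $C$ the Cartier operator. The exact sequence of \'etale sheaves
$$
0\longrightarrow\cO_Y^*/\cO_Y^{*p}\xrightarrow{\ d\log\ }Z^1\xrightarrow{\ 1-C\ }\Omega^1_Y\longrightarrow0
$$
shows that $\Pic Y/p\Pic Y$ embeds into $H^1(Z^1)$. The latter group embeds into $\mathbb H^2(\Omega_Y^{\geq1})=F^1$, which proves (i).

In (ii), the relation therefore holds in $H^1(Z^1)$. Let $\nu_i\in H^1(\Omega^1_Y)$ be the class of $N_i$. The inclusion of $Z^1$ into $\Omega^1_Y$ gives $\nu_2=\alpha\nu_1$, while $C$ gives $\nu_2=\alpha^{1/p}\nu_1$. As $\nu_1\neq0$, we get $\alpha^p=\alpha$.
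\end{proof}

\begin{proposition}\label{lift}
Let $X$ be a standard symplectic variety with $b_2\geq5$. Let $H$ be ample, and let $L$ be a line bundle not proportional to $H$. Then $(X,L)$ has a model to which $H$ extends.
\end{proposition}

\begin{proof}
By Theorem \ref{btt}, the universal deformation ring of $X$ is $W[[t_1,\ldots,t_d]]$, where $d=b_2-2\geq3$. Since $h^1(\cO_X)=0$ and $h^2(\cO_X)=1$, the locus where a given line bundle deforms is defined by one equation \cite{De-1}. Let $Q$ be the quotient of the deformation ring by a minimal prime over the equations of $L$ and $H$. Then $\dim Q\geq d-1$. As $H$ is ample, the formal family over $Q$ comes from a smooth projective $Q$-scheme, carrying $L$ and $H$.

On each fiber, $\sum_{i+j=m}h^{i,j}\geq b_m$, with equality on the closed fiber by (S2). By semicontinuity, the Hodge numbers are constant, and the Hodge--de Rham spectral sequence degenerates on every fiber. The Hodge cohomology modules are thus free and commute with base change. Hence $\sigma$ extends to a nondegenerate form, and the pairing (S3) is perfect over $Q$.

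Suppose that $p=0$ in $Q$. Let $E$ be a separable closure of the fraction field of $Q$. The space $\Der(E)$ has dimension $\dim Q\geq d-1$, and it embeds into $\Der(k[[t_1,\ldots,t_d]],E)$. The Kodaira--Spencer map identifies the latter space with $H^1(T_{X_E})$, since it is an isomorphism at the closed point. We obtain a subspace $\Theta\subset H^1(T_{X_E})$ of codimension at most $1$.

The Picard scheme of $X_E$ is \'etale, so $\Pic X_E=\Pic X_{\bar E}$. Let $N_1,N_2$ be line bundles on $X_E$ which form a basis of the saturation of $\ZZ L+\ZZ H$ modulo torsion. They are linearly independent modulo $p$. Let $U\subset F^1$ be the $E$-span of $c_1(N_1)$ and $c_1(N_2)$, and $\bar U$ its image in $H^1(\Omega^1_{X_E})$. These two classes are horizontal for the Gauss--Manin connection, whose graded pieces are the contractions with the Kodaira--Spencer class \cite{Ka}. Hence $U$ is stable under the connection, and $\Theta$ annihilates $\bar U$. By (S3), $\dim\bar U\leq1$.

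If $U$ contained $F^2=E\sigma$, then $\bar U$ would contain the contractions of $\sigma$ with all the elements of $\Theta$. These form a space of dimension at least $d-1\geq2$, which is impossible. Thus $U\cap F^2=0$ and $\dim U\leq1$. By Lemma \ref{c1}, (i), $c_1(N_1)\neq0$, so $c_1(N_2)=\alpha\,c_1(N_1)$ for some $\alpha$. By (ii), $\alpha\in\FF_p$, and this contradicts (i).

Therefore $Q$ has characteristic $0$, and there is a local homomorphism $Q\to R$ with $R$ finite over $W$. The geometric generic fiber of the induced family is symplectic, with $h^{1,0}=0$ and $h^{2,0}=1$. By a theorem of Schwald \cite{Sch}, such a variety is simply connected.
\end{proof}

\begin{lemma}\label{pprim}
Let $X$ be a standard symplectic variety of dimension $2n$. Assume that $p>n$ and $\tau^n\neq0$ in $H^{2n}(\cO_X)$. Then $L^n$ is $p$-primitive for every primitive line bundle $L$ on $X$.
\end{lemma}

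\begin{proof}
The crystalline cycle class \cite{Gr} takes values in a torsion free group, and $c_1(L)^n$ reduces modulo $p$ to the corresponding de Rham class. So it suffices to show that $c_1(L)^n\neq0$ in $H^{2n}_{\dR}(X)$. Let $\lambda$ be the class of $L$ in $H^1(\Omega^1_X)$.

If $\lambda=0$, then $c_1(L)$ is a nonzero multiple of $\sigma$ by Lemma \ref{c1}, (i). Moreover $\sigma^n\neq0$, since $p>n$.

If $\lambda\neq0$, then by (S3) there is $v\in H^1(T_X)$ with $\iota_v\lambda=\tau$. The contraction $\iota_v$ is a derivation of $\bigoplus H^j(\Omega^i_X)$ which kills $\tau$. Hence $\iota_v^n(\lambda^n)=\pm n!\,\tau^n\neq0$, and $\lambda^n\neq0$.

In both cases the degeneration of the Hodge--de Rham spectral sequence gives the result.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety of dimension $2n$ over an algebraically closed field of characteristic $p>0$, and $L$ a nef isotropic line bundle on $X$. Assume that $(X,L)$ has a model $(\cX,\cL)$. Then:

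(i) $L$ is semiample. More precisely, $\cL$ is semiample and defines a morphism $f:\cX\to\cB$ all of whose fibers are connected of pure dimension $n$.

(ii) If the model is primitive, then $\cL^{p^a}$ descends to $\cB$ for some $a\geq0$.

(iii) If moreover $L^n$ is $p$-primitive, then $|L|$ is base point free and defines a flat morphism $X\to\PP^n$ with integral general fiber.

(iv) If moreover $p>2n+1$, then the general fiber is an abelian variety.
\end{theorem}

\begin{proof}
Assertion (i) may be checked after a finite extension of $R$, and it is unchanged if $\cL$ is replaced by a root. So we may take the model to be primitive. Then (i) follows from Lemma \ref{small} and Proposition \ref{semiample}, as explained at the beginning of Section \ref{base}. The other assertions are Propositions \ref{index}, \ref{Pn} and \ref{abelian}.
\end{proof}

\begin{theorem}\label{intrinsic}
Let $X$ be a standard symplectic variety of dimension $2n$ with $b_2\geq5$, and $L$ a primitive nef isotropic line bundle on $X$. Then:

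(i) $L$ is semiample, and all the fibers of the associated morphism have dimension $n$.

(ii) If $p>n$ and $\tau^n\neq0$, then $|L|$ is base point free and defines a flat morphism $f:X\to\PP^n$ with integral general fiber.

(iii) If moreover $p>2n+1$, then the general fiber of $f$ is an abelian variety, Lagrangian with respect to $\sigma$.
\end{theorem}

\begin{proof}
An isotropic class is not proportional to an ample one, so $(X,L)$ has a model by Proposition \ref{lift}. This model is primitive, since a root of $\cL$ on $X_{\bar K}$ would specialize to a root of $L$. The form $\sigma$ lifts to it, as we saw in the proof of Proposition \ref{lift}. Now apply Theorem \ref{main}, Lemma \ref{pprim} and Proposition \ref{abelian}.
\end{proof}

\begin{corollary}\label{all}
Let $X$ be a standard symplectic variety of dimension $2n$ with $b_2\geq5$, $\tau^n\neq0$ and $p>2n+1$. Let $g:X\to Y$ be a morphism onto a projective variety with $g_*\cO_X=\cO_Y$ and $0<\dim Y<2n$. Then $Y\simeq\PP^n$, and $g$ is a flat Lagrangian fibration whose general fiber is an abelian variety. Up to isomorphism of the base, these morphisms correspond bijectively to the primitive nef isotropic classes on $X$.

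If $V$ is an irreducible symplectic variety with $b_2\geq5$ over a number field, then this applies to the geometric reductions of $V$ at all but finitely many primes.
\end{corollary}

\begin{proof}
The pullback by $g$ of an ample class is nef and isotropic. It is a positive multiple of a primitive class $L$. Both $g$ and the morphism $f$ of Theorem \ref{intrinsic} are then the natural map from $X$ to the $\Proj$ of the section ring of $L$. This proves the first part.

On $V_{\CC}$, the pairing (S3) is identified, by means of $\sigma$, with a nonzero multiple of the Bogomolov--Beauville form on $H^{1,1}$. So it is perfect. Also $\tau^n\neq0$, and the Hodge--de Rham spectral sequence degenerates. Spread $V$ and its symplectic form out over an open subset of the spectrum of the ring of integers which is unramified over $\ZZ$. After shrinking this subset, the Hodge and de Rham cohomology modules are locally free, and the properties just listed hold on every fiber. The crystalline cohomology of a closed fiber is the de Rham cohomology of its lifting, hence it is torsion free. The geometric closed fibers are simply connected, because the specialization map of fundamental groups is surjective.
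\end{proof}

\begin{remark}
Theorem \ref{main} does not require (S1)--(S3). For example, let $S$ be a K3 surface in any characteristic, and let $L$ be a nef isotropic class on $S^{[d]}$. It has the form $h-me$, where $h\in\Pic S$ and $2e$ is the class of the exceptional divisor. The surface $S$ lifts together with $h$ and an ample class, by Proposition \ref{lift} or by \cite{De-1}. The relative Hilbert scheme is then a model of $(S^{[d]},L)$, so $L$ is semiample.

Some lower bound on $p$ is needed in Theorem \ref{main}, (iv). If $S\to\PP^1$ is a quasi-elliptic K3 surface with a section in characteristic $2$ or $3$, then the general fiber of $S^{[d]}\to\PP^d$ is a product of cuspidal cubics. We do not know whether $p$-primitivity is necessary in (iii).
\end{remark}

\end{document}
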